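# A Kakutani Criterion for Gibbs Measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for a Gibbs point process with $k$-body interactions to be absolutely continuous with respect to the Poisson process. We do the same for a Gibbs random field, with respect to a product measure or a weakly dependent Markov field. The condition is that the truncated energy costs of all one-point modifications be almost surely square-summable. In the Poisson and product cases, these costs also determine the total variation and Hellinger distances, up to factors depending only on $k$. Nothing is assumed about the temperature, or about the range, sign or integrability of the interaction. The proofs rest on a truncated *Poincaré inequality* for polynomial Hamiltonians, in which expectations are taken under the Gibbs measure itself.

## 1 Introduction

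### 1.1 Overview

This paper determines when a **Gibbs measure** is **absolutely continuous** with respect to the Poisson law or product measure on which it is built, and how far apart the two measures are.

The corresponding question is settled for three classical families: product measures (Kakutani [13]), Poisson processes (Skorokhod [19]; see also [15, 21]) and Gaussian measures (Feldman [8] and Hájek [10]). In each case, the answer is the convergence of a sum of squares that can be read from the parameters of the model. A Gibbs measure is specified by its **local characteristics**, which describe one point or one spin given all the others. Theorem 1.4 shows that a sum of squares of these quantities again decides the question, provided that the interaction involves a bounded number of points at a time. Without this restriction, the criterion fails in both directions.

We write $[n]=\{1,\dots,n\}$ and set $|\log 0|=\infty$. Unless stated otherwise, the constants hidden in $\lesssim$ and $\asymp$ depend only on the integer $k\ge1$ introduced below.

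### 1.2 The problem

We treat two settings with a common notation. In both, a space $\mathcal Z$ is exhausted by measurable sets $\emptyset=B_0\subset B_1\subset\cdots$, and a measurable subset of some $B_n$ is called *bounded*.

- **(P) Point processes.** $\mathcal Z$ is a standard Borel space, with a measure $\mu$ such that $\mu(B_n)<\infty$. A configuration $\xi$ is a counting measure that is finite on bounded sets, and $\Pi$ is the Poisson law with intensity $\mu$. Sums over $z\in\xi$ count multiplicities.
- **(S) Spin systems.** $\mathcal Z$ is countable and each $B_n$ is finite. A configuration is a family $\xi=(\xi_z)$, with $\xi_z$ in a standard Borel probability space $(E_z,\pi_z)$, and $\Pi=\bigotimes_z\pi_z$.

The restriction of $\xi$ to $B$ is denoted by $\xi_B$, the $\sigma$-field that it generates by $\mathscr F_B$, and its law under a measure $P$ by $P_B$. For bounded $B$, a function of $\xi_B$ has **order $k$** if it can be written as

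$$f\Big(\sum_{i=1}^n\delta_{z_i}\Big)=\prod_{I\subseteq[n],\,|I|\le k}\varphi_{|I|}(z_I)\quad\text{in (P)},\qquad f(\xi_B)=\prod_{I\subseteq B,\,|I|\le k}\varphi_I(\xi_I)\quad\text{in (S)}.$$

The factors are measurable, take values in $[0,\infty)$, and are symmetric in case (P). They may vanish, so hard constraints are allowed.

**Definition 1.1.** A probability measure $P$ is a **Gibbs measure of order $k$** if, for every $n$,
$$P=f_n\cdot(\Pi_{B_n}\otimes P_{B_n^c}),$$
where $f_n$ is measurable and has order $k$ as a function of $\xi_{B_n}$.

The Dobrushin–Lanford–Ruelle equations for a $k$-body potential have this form. For $z\in B_n$, the local characteristics of $P$ are as follows.

- In (P), they are given by the **Papangelou intensity** $\lambda(z,\xi)=f_n(\xi+\delta_z)/f_n(\xi)$.
- In (S), they are given by the $\pi_z$-density $q_z(\cdot\,|\,\xi)$ of the law of $\xi_z$ given all other spins. It is proportional to $f_n$, viewed as a function of $\xi_z$.

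Up to null sets, these objects do not depend on $n$.

For $p\in[1,2]$ and finite measures $P,Q$ dominated by $\rho$, set
$$\Delta_p(P,Q)=\int\Big|\Big(\frac{dP}{d\rho}\Big)^{1/p}-\Big(\frac{dQ}{d\rho}\Big)^{1/p}\Big|^p\,d\rho .$$
Thus $\Delta_1$ is the total variation norm of $P-Q$, and $\Delta_2$ is the squared Hellinger distance.

**Problem A.** *Let $P$ be a Gibbs measure of order $k$. Using only its local characteristics:*

1. *find a necessary and sufficient condition for $P\ll\Pi$, and one for $P\perp\Pi$;*
2. *determine $\Delta_p(P,\Pi)$ up to constants that depend neither on the volume nor on the interaction.*

### 1.3 Existing results and main contributions

The standard extension of Kakutani's theorem to dependent variables is due to Kabanov, Liptser and Shiryaev.

**Theorem 1.2** (see [12]). *In setting (S) with $\mathcal Z=\mathbb N$, assume that the finite-dimensional marginals of $P$ are absolutely continuous with respect to those of $\Pi$. Then $P\ll\Pi$ (resp. $P\perp\Pi$) if and only if*
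$$\sum_n\Delta_2\big(P(\xi_n\in\cdot\,|\,\xi_1,\dots,\xi_{n-1}),\pi_n\big)$$
*is $P$-a.s. finite (resp. infinite).*

**Remark 1.3.**

1. Theorem 1.2 uses *one-sided* conditional laws. These are explicit for Markov chains; see [3] for Markov measures indexed by $\mathbb N$ or $\mathbb Z$. For a Gibbs measure they are not local characteristics, since computing them requires integrating out infinitely many variables.

2. Local characteristics are known to yield *upper* bounds. For finite $\mu$, Stein's method gives
$$\tfrac12\Delta_1(P,\Pi)\le\mathbb E\int|\lambda(z,\xi)-1|\,\mu(dz);\tag{1.1}$$
see Schuhmacher and Stucki [18, Theorem 4 and Remark 6(c)], who treat more general reference processes. Functional inequalities applied to the density give bounds of quadratic type; see [4] for Gaussian measures and [16] for strongly mixing spin systems. Such integrated conditions are not necessary for absolute continuity (Example 1.8).

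3. When $P$ is itself a product measure, $\Delta_1(P,\Pi)$ has recently been determined up to universal constants by Avital, Kontorovich, Vershynin and Zou [2], and for Bernoulli products by Smirnov [20].

To our knowledge, neither part of Problem A had been solved for general interactions of any order $k\ge2$.

Let $\xi\sim P$ and $\eta\sim\Pi$ be independent. In setting (P), define
$$G_B^2=\sum_{z\in\xi_B}\log^2\lambda(z,\xi-\delta_z)+\sum_{z\in\eta_B}\log^2\lambda(z,\xi),$$
$$\Theta(\xi)=\sum_{z\in\xi}1\wedge\log^2\lambda(z,\xi-\delta_z)+\int 1\wedge\log^2\lambda(z,\xi)\,\mu(dz).$$
In setting (S), define
$$G_B^2=\sum_{z\in B}\log^2\frac{q_z(\eta_z|\xi)}{q_z(\xi_z|\xi)},\qquad \Theta(\xi)=\sum_z\int 1\wedge\log^2\frac{q_z(a|\xi)}{q_z(\xi_z|\xi)}\,\pi_z(da).$$
We abbreviate $G=G_{\mathcal Z}$. The next statement solves Problem A.

**Theorem 1.4.** *Let $P$ be a Gibbs measure of order $k$, in either setting.*

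**Part I.** *The absolutely continuous part of $P$ with respect to $\Pi$ is $\mathbf 1_{\{\Theta<\infty\}}P$. In particular,*
$$P\ll\Pi\iff\Theta<\infty\ \ P\text{-a.s.},\qquad P\perp\Pi\iff\Theta=\infty\ \ P\text{-a.s.}$$

**Part II.** *There is a constant $C_k$, depending only on $k$, such that for all $p\in[1,2]$,*
$$C_k^{-1}\,\mathbb E[1\wedge G^p]\le\Delta_p(P,\Pi)\le C_k\,\mathbb E[1\wedge G^p].$$

The reference measure may also be dependent. Consider setting (S) with finite sets $E_z$ and uniform $\pi_z$, and let $\mathcal Z$ be the vertex set of a graph with degrees at most $D$, where $D\ge1$. Let $(\gamma_B)$ be the specification of a real-valued interaction supported on the cliques of this graph. We say that **Condition M** holds if, for some $\alpha>0$ and $\tau<\infty$:

- (a) $\gamma_z(a|\xi)\ge\alpha$ for all $z,a,\xi$;
- (b) $\gamma$ has a unique Gibbs measure $Q$;
- (c) for every finite $B$ and every $\xi$, one has $\operatorname{Var}(g)\le\tau\sum_{z\in B}\|g-\gamma_zg\|^2$ for all $g\in L^2(\gamma_B(\cdot|\xi))$.

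Dobrushin's uniqueness condition implies (b) and (c); see [9, Chapter 8] and [22].

**Theorem 1.5.** *Assume Condition M, let $P$ be any Gibbs measure of order $k$, and set*
$$S(\xi)=\sum_{z}\sum_{a\in E_z}\big(P(\xi_z=a\,|\,\xi_{\mathcal Z\setminus\{z\}})-\gamma_z(a|\xi)\big)^2 .$$
*Then the absolutely continuous part of $P$ with respect to $Q$ is $\mathbf 1_{\{S<\infty\}}P$. Moreover, $\Delta_2(P,Q)\asymp\mathbb E[1\wedge S]$, with constants depending only on $k,D,\alpha,\tau$.*

**Remark 1.6.**

1. The proof gives $C_k\le e^{ck^2}$ for an absolute constant $c$.

2. By the Georgii–Nguyen–Zessin equation and (2.1) below,
$$\mathbb E[1\wedge G]\le\mathbb E\int(1+\lambda)(1\wedge|\log\lambda|)\,d\mu\le14\,\mathbb E\int|\lambda-1|\,d\mu .$$
Hence Part II contains (1.1), up to a constant.

3. Theorem 1.5 needs some hypothesis on the reference measure. Two distinct extremal Gibbs measures of one specification are singular, although $S=0$. We do not claim that Condition M is optimal.

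**Example 1.7** (Special cases).

1. If $P$ is Poisson with intensity $r\mu$, then $\lambda=r$. By (2.1), Part I reduces to the classical condition $\int(\sqrt r-1)^2d\mu<\infty$.

2. Let $\Pi$ be uniform on $\{-1,1\}^{\mathcal Z}$, and let $P$ be an Ising or mixed $k$-spin model with local fields $m_z$, so that $q_z(a|\xi)\propto e^{am_z(\xi)}$. Then $P\ll\Pi$ if and only if $\sum_zm_z^2<\infty$ $P$-a.s. On every graph and at every temperature,
$$\Delta_1(P,\Pi)\asymp\mathbb E\Big[1\wedge\Big(\sum_zm_z^2\Big)^{1/2}\Big].$$
Indeed, given $\xi$, symmetry shows that $G^2\ge2\sum m_z^2$ with probability at least $1/2$, while $G^2\le4\sum m_z^2$ always.

3. If $\lambda$ takes only the values $0$ and $1$, then $\Theta=\mu\{z:\lambda(z,\xi)=0\}$ is the excluded volume, and $\Delta_1(P,\Pi)\asymp\mathbb E[1-e^{-\Theta}]$.

**Example 1.8** (Sharpness). In each item, $P$ is a product over blocks indexed by $j\ge1$.

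1. *Bounded order is needed for sufficiency.* Give block $j$ a number $4^j+1$ of uniform signs, with density $1+\frac12\operatorname{sgn}(\sum_i\xi_i)$. Then $P\perp\Pi$ by Kakutani's theorem. However, block $j$ contributes to $\Theta$ only when $|\sum_i\xi_i|=1$, which has probability $O(2^{-j})$. So $\Theta<\infty$ a.s.

2. *Bounded order is needed for necessity.* With $j^2$ signs and density $1+(j+1)^{-1}\prod_i\xi_i$, the measures $P$ and $\Pi$ are equivalent, yet $\Theta=\infty$ everywhere.

3. *The criterion is not a moment condition.* Let block $j$ consist of a Bernoulli($2^{-j}$) variable $\xi_0$ and $4^j$ uniform signs, with density $\prod_{i\ge1}(1+\frac12\xi_0\xi_i)$. Then $P$ has order $2$ and is equivalent to $\Pi$, but $\mathbb E\Theta=\infty$.

4. *The sum over $\xi$ in (P) cannot be dropped.* Let $\mathcal Z$ be a disjoint union of cells $Z_j$ with $\mu(Z_j)=2^{-j}$, and let $\lambda(z,\xi)=4^j\mathbf 1\{\xi(Z_j)=0\}$ on $Z_j$. Then $P$ has order $2$, and a.s. all but finitely many cells are occupied. Hence $\int(\sqrt\lambda-1)^2d\mu<\infty$ a.s., although $P\perp\Pi$.

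The difficulty in Theorem 1.4 is that the local costs are controlled only in probability, and only under $P$. That measure need not satisfy any useful Poincaré or anti-concentration inequality. We reduce the problem to the discrete cube, and there we construct weights which localize $P$ to regions where it can be compared with the uniform measure.

Several ingredients have precedents. Cristofaro and Peccati [5, Theorem 3.2] combine an independent copy with truncation to obtain $p$-Poincaré inequalities for Poisson functionals that are only a.s. finite. Control of a functional through its finitely many non-zero iterated differences appears in [7, Lemma 5.1] and [5, Proposition 3.4]. In both papers the underlying measure is the Poisson law. Exchanging coordinates between two samples is a classical symmetrization [6], and a version of it is applied to total variation in [20]. Weights built from all the derivatives of a polynomial are familiar from the analysis of Witten Laplacians [11].

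### 1.4 Plan of the paper

Section 2 collects elementary facts. Section 3 proves the truncated Poincaré inequality on the cube, and Section 4 transfers it to Gibbs measures on bounded sets. Section 5 passes to infinite volume and completes the proofs of Theorems 1.4 and 1.5.

## 2 Preliminary notions

### 2.1 Distances

The following standard properties hold for $p\in[1,2]$.

- **(D1)** $\Delta_p^{1/p}$ is a metric, and $\Delta_p(PK,QK)\le\Delta_p(P,Q)$ for every Markov kernel $K$. Both facts follow from Minkowski's inequality.
- **(D2)** If increasing $\sigma$-fields generate the whole $\sigma$-field, then the values of $\Delta_p$ for the restricted measures converge to $\Delta_p(P,Q)$. This is martingale convergence under $P+Q$.
- **(D3)** For measures of mass at most one, $\Delta_2\le\Delta_1\le2\Delta_2^{1/2}$.

Let $a,b\ge0$ be not both zero, and put $t=|\log(a/b)|$. Then $|a^{1/p}-b^{1/p}|^p=\max(a,b)(1-e^{-t/p})^p$, and therefore
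$$\tfrac1{14}(a+b)(1\wedge t^p)\le|a^{1/p}-b^{1/p}|^p\le(a+b)(1\wedge t^p).\tag{2.1}$$
In particular, $\Delta_2\le14\Delta_p$. Since $a\le2b+2(\sqrt a-\sqrt b)^2$, we also have
$$\int g\,dP\le2\int g\,dQ+2\Delta_2(P,Q)\qquad\text{for }0\le g\le1.\tag{2.2}$$
Finally, (D1) gives
$$QK=Q\quad\Longrightarrow\quad\Delta_p(P,PK)\le2^p\Delta_p(P,Q).\tag{2.3}$$

### 2.2 The discrete cube

Let $u$ be the uniform measure on $\{-1,1\}^n$, and let $\sigma^i$ be $\sigma$ with its $i$th coordinate reversed. Set
$$\partial_ig(\sigma)=\tfrac12\sigma_i\big(g(\sigma)-g(\sigma^i)\big),\qquad\partial_I=\prod_{i\in I}\partial_i,\qquad|\nabla_Vg|^2=\sum_{i\in V}(\partial_ig)^2,$$
and $\nabla=\nabla_{[n]}$. These are the partial derivatives of the multilinear expansion of $g$. In particular, $\partial_i\partial_i=0$, and $\partial_Ig=0$ when $|I|$ exceeds the degree of $g$. The Fourier expansion shows that
$$\operatorname{Var}_u(g)\le\mathbb E_u|\nabla g|^2\le\deg(g)\operatorname{Var}_u(g).\tag{2.4}$$

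Bonami's lemma [17, Chapter 9] states that $\mathbb E_ug^4\le9^k(\mathbb E_ug^2)^2$ when $\deg g\le k$. By Minkowski's inequality, it extends to polynomials with values in a Euclidean space. Put $\kappa=9^{-k}/4$. For such polynomials, the Paley–Zygmund inequality gives
$$u\big(|g|^2\ge\tfrac12\mathbb E_u|g|^2\big)\ge\kappa .\tag{2.5}$$
Together with Jensen's inequality, this yields
$$\mathbb E_u[1\wedge|g|^p]\asymp1\wedge(\mathbb E_u|g|^2)^{p/2},\qquad p\in[1,2].\tag{2.6}$$

**Lemma 2.1.** *For every real function $\psi$ on the cube, $\operatorname{Var}_u(e^\psi)\le2\,\mathbb E_u[e^{2\psi}|\nabla\psi|^2]$.*

*Proof.* Put $\phi=e^\psi$. By (2.4) and the symmetry $\sigma\leftrightarrow\sigma^i$,
$$\operatorname{Var}_u(\phi)\le\tfrac12\sum_i\mathbb E_u\big(\phi(\sigma)-\phi(\sigma^i)\big)_+^2 .$$
Now use $(\phi(\sigma)-\phi(\sigma^i))_+\le\phi(\sigma)|\psi(\sigma)-\psi(\sigma^i)|=2\phi(\sigma)|\partial_i\psi(\sigma)|$. ∎

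## 3 A truncated Poincaré inequality on the cube

This section proves the following estimate.

**Theorem 3.1.** *Let $f\not\equiv0$ be a finite product of nonnegative functions on $\{-1,1\}^n$, each depending on at most $k$ coordinates. Let $\nu$ be the probability measure proportional to $f$, and let $\check\nu$ be its image under $\sigma\mapsto-\sigma$. On $\{f>0\}$, set*
$$G_f(\sigma)^2=\sum_{i=1}^n\log^2\frac{f(\sigma^i)}{f(\sigma)} .$$
*Then, for all $p\in[1,2]$,*
$$\Delta_p(\nu,\check\nu)\lesssim\mathbb E_\nu[1\wedge G_f^p]\lesssim\Delta_p(\nu,u).$$

Until the last step of the proof we assume that $f>0$, and we normalize it so that $\mathbb E_uf=1$. Then $f=e^h$ with $\deg h\le k$, and $G_f=2|\nabla h|$. We fix the constants
$$\varepsilon^2=2^{-18}\kappa,\qquad L=\sqrt k/\varepsilon,\qquad M=4\kappa^{-1}(2L^2)^k .$$

### 3.1 Slowly varying weights

**Lemma 3.2.** *Let $\deg g\le k$ and $V\subseteq[n]$. Let $\mathcal I$ be either the family of all subsets of $V$ or the family of its non-empty subsets, and set*
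$$N^2=\sum_{I\in\mathcal I}L^{2|I|}(\partial_Ig)^2 .$$
*Then $|\nabla_VN|\le\varepsilon N$. On each subcube obtained by fixing the coordinates outside $V$, the function $N$ is either identically zero or strictly positive. Moreover,*
$$|\nabla_V\log(1+N)|\le2\varepsilon\frac N{1+N},\qquad\text{and}\qquad|\nabla_V\log(1\wedge N)|\le2\varepsilon\quad\text{where }N>0.$$

*Proof.* The triangle inequality in $\ell^2(\mathcal I)$ gives
$$(\partial_iN)^2\le\sum_{I\in\mathcal I,\ i\notin I}L^{2|I|}(\partial_{I\cup\{i\}}g)^2 .$$
Sum over $i\in V$. Each set $J=I\cup\{i\}$ belongs to $\mathcal I$, occurs at most $|J|$ times, and contributes only if $|J|\le k$. Hence $|\nabla_VN|^2\le kL^{-2}N^2=\varepsilon^2N^2$.

In particular, $|N(\sigma^i)-N(\sigma)|\le N(\sigma)/2$ for $i\in V$, which proves the alternative. The last two bounds follow from $|\log(1+r)|\le2|r|$ for $|r|\le1/2$, and from the fact that $\log(1\wedge N)$ is a $1$-Lipschitz function of $\log N$. ∎

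We group the iterated differences of $h$ according to their largest index. Set $R_0=0$ and, for $m\in[n]$,
$$T_m^2=\sum_{I\subseteq[m-1]}L^{2|I|+2}(\partial_I\partial_mh)^2,\qquad R_m^2=\sum_{l\le m}T_l^2=\sum_{\emptyset\ne I\subseteq[m]}L^{2|I|}(\partial_Ih)^2 .$$
Write $R=R_n$, and define the weights
$$w_m=\frac{1\wedge T_m}{(1+R_{m-1})^3}.$$

**Lemma 3.3.** *At every point of the cube,*
$$2^{-6}(1\wedge R^2)\le\sum_mw_m^2\le\sum_mw_m^2(1+R_{m-1})^2\le2(1\wedge R^2).$$

*Proof.* Let $m_*$ be the largest $m\in[n]$ with $R_{m-1}\le1$. Either $m_*=n$ or $R_{m_*}>1$. Therefore
$$\sum_mw_m^2\ge2^{-6}\sum_{m\le m_*}1\wedge T_m^2\ge2^{-6}(1\wedge R_{m_*}^2)=2^{-6}(1\wedge R^2).$$

For the upper bound, put $s_m=\sum_{l\le m}1\wedge T_l^2$, so that $s_m\le R_m^2$ and $1+s_m\le2(1+s_{m-1})$. Then
$$w_m^2(1+R_{m-1})^2\le\frac{s_m-s_{m-1}}{(1+s_{m-1})^2}\le\frac2{1+s_{m-1}}-\frac2{1+s_m}.$$
The right-hand sides sum to $2s_n/(1+s_n)\le2(1\wedge R^2)$. ∎

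### 3.2 From the gradient to all iterated differences

The next proposition is the central step. It shows that, under $\nu$, the first differences of $h$ cannot be small unless the differences of all orders are small.

**Proposition 3.4.** *One has*
$$\mathbb E_\nu[1\wedge R^2]\le2^9\kappa^{-1}M\ \mathbb E_\nu[1\wedge|\nabla h|^2].$$

*Proof.* Fix $m\in[n]$, and let $\Lambda$ be a subcube obtained by fixing $\sigma_m,\dots,\sigma_n$. Write $\mathbb E_\Lambda$ and $\operatorname{Var}_\Lambda$ for the mean and variance under the uniform measure on $\Lambda$. Set
$$\phi=w_m\sqrt f,\qquad W_m=\{T_m^2\le M(\partial_mh)^2\}.$$
We claim that
$$\mathbb E_\Lambda\phi^2\le\frac4\kappa\,\mathbb E_\Lambda[\phi^2\mathbf 1_{W_m}]+\frac{640\,\varepsilon^2}\kappa\,\mathbb E_\Lambda[\phi^2(1+R_{m-1})^2].\tag{3.1}$$
By Lemma 3.2, either $T_m\equiv0$ on $\Lambda$, in which case (3.1) is trivial, or $T_m>0$ on $\Lambda$. Assume the latter.

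*Step 1: $\phi$ has small variance.* Apply Lemma 3.2 with $V=[m-1]$ to $T_m$ (taking $g=L\partial_mh$) and to $R_{m-1}$ (taking $g=h$). This gives $|\nabla_V\log w_m|\le8\varepsilon$. Also, $|\nabla_Vh|\le R_{m-1}/L\le\varepsilon R_{m-1}$. Hence $|\nabla_V\log\phi|\le8\varepsilon(1+R_{m-1})$, and Lemma 2.1 yields
$$\operatorname{Var}_\Lambda(\phi)\le128\,\varepsilon^2\,\mathbb E_\Lambda[\phi^2(1+R_{m-1})^2].\tag{3.2}$$

*Step 2: $W_m$ occupies a fixed fraction of $\Lambda$.* On $\Lambda$, expand $\partial_mh=\sum_Jc_J\prod_{i\in J}\sigma_i$, where $J\subseteq[m-1]$ and $|J|\le k-1$. Then
$$\mathbb E_\Lambda T_m^2=L^2\sum_J(1+L^2)^{|J|}c_J^2\le(2L^2)^k\,\mathbb E_\Lambda(\partial_mh)^2 .$$
By (2.5), the inequality $(\partial_mh)^2\ge\frac12\mathbb E_\Lambda(\partial_mh)^2$ holds on a fraction at least $\kappa$ of $\Lambda$. By Markov's inequality, $T_m^2>2\kappa^{-1}\mathbb E_\Lambda T_m^2$ holds on a fraction at most $\kappa/2$. It follows that $\mathbb E_\Lambda\mathbf 1_{W_m}\ge\kappa/2$. This lower bound does not depend on $L$.

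*Step 3: proof of (3.1).* Let $\bar\phi=\mathbb E_\Lambda\phi$. By Step 2,
$$\frac\kappa2\bar\phi^2\le\mathbb E_\Lambda[\bar\phi^2\mathbf 1_{W_m}]\le2\,\mathbb E_\Lambda[\phi^2\mathbf 1_{W_m}]+2\operatorname{Var}_\Lambda(\phi).$$
Consequently,
$$\mathbb E_\Lambda\phi^2=\bar\phi^2+\operatorname{Var}_\Lambda(\phi)\le\frac4\kappa\mathbb E_\Lambda[\phi^2\mathbf 1_{W_m}]+\frac5\kappa\operatorname{Var}_\Lambda(\phi),$$
and (3.1) follows from (3.2).

*Step 4: summation.* Average (3.1) uniformly over $\Lambda$. Since $\phi^2=w_m^2f$, this produces expectations under $\nu$. Then sum over $m$. On $W_m$ we have $w_m^2\le T_m^2\le M(\partial_mh)^2$, so Lemma 3.3 gives
$$\sum_mw_m^2\mathbf 1_{W_m}\le2\wedge\big(M|\nabla h|^2\big)\le M\,(1\wedge|\nabla h|^2).$$
Applying Lemma 3.3 to the other two sums, we obtain
$$2^{-6}\,\mathbb E_\nu[1\wedge R^2]\le\frac{4M}\kappa\,\mathbb E_\nu[1\wedge|\nabla h|^2]+\frac{1280\,\varepsilon^2}\kappa\,\mathbb E_\nu[1\wedge R^2].$$
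Since $1280\,\varepsilon^2/\kappa\le2^{-7}$, the last term can be absorbed into the left-hand side. ∎

**Corollary 3.5.** *One has $\Delta_2(\nu,u)\lesssim\mathbb E_\nu[1\wedge|\nabla h|^2]$.*

*Proof.* Let $\phi=\sqrt f/(1+R)$. Lemma 3.2 and the bound $|\nabla h|\le\varepsilon R$ give $|\nabla\log\phi|\le3\varepsilon R$. By Lemma 2.1,
$$\operatorname{Var}_u(\phi)\le18\varepsilon^2\,\mathbb E_\nu\frac{R^2}{(1+R)^2}\le\mathbb E_\nu[1\wedge R^2].$$
Moreover,
$$\mathbb E_u(\sqrt f-\phi)^2=\mathbb E_\nu\frac{R^2}{(1+R)^2}\le\mathbb E_\nu[1\wedge R^2].$$
Therefore
$$\Delta_2(\nu,u)=2\big(1-\mathbb E_u\sqrt f\big)\le2\operatorname{Var}_u\big(\sqrt f\big)\le8\,\mathbb E_\nu[1\wedge R^2],$$
and Proposition 3.4 concludes the proof. ∎

### 3.3 Proof of Theorem 3.1

Write $b=\mathbb E_\nu[1\wedge|\nabla h|^p]$, $d=\Delta_2(\nu,u)$ and $s^2=\operatorname{Var}_u(h)$. By (2.4) and (2.6), applied to the vector $(\partial_ih)_i$,
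$$\mathbb E_u[1\wedge|\nabla h|^p]\asymp1\wedge s^p.\tag{3.3}$$

*First inequality.* Since $p\le2$, Corollary 3.5 gives $d\lesssim b$. By (3.3) and (2.2), we then have $1\wedge s^p\lesssim b+d\lesssim b$. Now use (2.1), (2.2) and the bound $\mathbb E_u(h(\sigma)-h(-\sigma))^2\le4s^2$:
$$\Delta_p(\nu,\check\nu)\le2\,\mathbb E_\nu\big[1\wedge|h(\sigma)-h(-\sigma)|^p\big]\lesssim1\wedge s^p+d\lesssim b .$$

*Second inequality.* By (2.2) and (3.3), $b\lesssim1\wedge s^p+d$. We know that $d\le14\Delta_p(\nu,u)$. Since $s^2\le\mathbb E_uh^2$ and $h=\log f$, estimates (2.6) and (2.1) give
$$1\wedge s^p\lesssim\mathbb E_u[1\wedge|\log f|^p]\lesssim\Delta_p(\nu,u).$$
Hence $b\lesssim\Delta_p(\nu,u)$.

*Vanishing factors.* For general $f$, add $t>0$ to each factor, obtaining $f_t>0$, and let $t\downarrow0$. The associated measures converge to $\nu$, and $G_{f_t}\to G_f$ in $[0,\infty]$ at every point where $f>0$. The cube is finite, so both inequalities pass to the limit. ∎

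## 4 A two-sample representation

We first treat finite volume.

**Proposition 4.1.** *Assume that $\mathcal Z$ is bounded and that $P=f\Pi$, where $f$ has order $k$. Then $\Delta_p(P,\Pi)\asymp\mathbb E[1\wedge G^p]$ for all $p\in[1,2]$.*

*Proof.* We generate two independent samples from $\Pi$ by means of a random object $\omega$ and, given $\omega$, a vector $\sigma$ of uniform signs.

- In (P), let $\omega=(n,z_1,\dots,z_n)$ list the points of a Poisson process with intensity $2\mu$. Set $\xi=\sum_{\sigma_i=1}\delta_{z_i}$ and $\eta=\sum_{\sigma_i=-1}\delta_{z_i}$. These are independent with law $\Pi$, by the thinning theorem [14, Chapter 5].
- In (S), let $\omega=(y_z^{1},y_z^{-1})_z$ consist of two independent samples from $\Pi$. Set $\xi_z=y_z^{\sigma_z}$ and $\eta_z=y_z^{-\sigma_z}$.

Let $\rho$ be the law of $(\omega,\sigma)$, and define $f_\omega(\sigma)=f(\xi)$. Then $f_\omega(-\sigma)=f(\eta)$, and $f_\omega$ is a finite product of nonnegative factors, each depending on at most $k$ signs. Put $a_\omega=\mathbb E_uf_\omega$. When $a_\omega>0$, let $\nu_\omega$ be the probability measure proportional to $f_\omega$.

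Under $\rho_1=f(\xi)\rho$, the pair $(\xi,\eta)$ has law $P\otimes\Pi$, and the conditional law of $\sigma$ given $\omega$ is $\nu_\omega$. In (P), reversing one sign removes a point of $\xi$ or adds a point of $\eta$. In (S), it replaces one $\xi_z$ by $\eta_z$. Thus $G_{f_\omega}(\sigma)=G$ in both settings, and
$$\mathbb E[1\wedge G^p]=\int a_\omega\,\mathbb E_{\nu_\omega}\big[1\wedge G_{f_\omega}^p\big]\,d\rho.\tag{4.1}$$

Let $\rho_2=f(\eta)\rho$. The law of $\xi$ is $P$ under $\rho_1$ and $\Pi$ under $\rho_2$. By (D1), Theorem 3.1 and (4.1),
$$\Delta_p(P,\Pi)\le\Delta_p(\rho_1,\rho_2)=\int a_\omega\,\Delta_p(\nu_\omega,\check\nu_\omega)\,d\rho\lesssim\mathbb E[1\wedge G^p].$$

Conversely, let $K$ be the kernel that keeps $\omega$ and resamples $\sigma$ uniformly. Then $\rho K=\rho$ and $\rho_1K=a_\omega\rho$. By (4.1), Theorem 3.1 and (2.3),
$$\mathbb E[1\wedge G^p]\lesssim\int a_\omega\,\Delta_p(\nu_\omega,u)\,d\rho=\Delta_p(\rho_1,\rho_1K)\le2^p\Delta_p(\rho_1,\rho)=2^p\Delta_p(P,\Pi).\qquad∎$$

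For an event $A$, write $P^A=\mathbf 1_AP$. Let $K_B$ be the kernel that replaces $\xi_B$ by an independent sample from $\Pi_B$.

**Corollary 4.2.** *If $P$ is a Gibbs measure of order $k$, $B$ is bounded and $A\in\mathscr F_{B^c}$, then*
$$\Delta_p(P^A,P^AK_B)\asymp\mathbb E\big[\mathbf 1_A(1\wedge G_B^p)\big].$$

*Proof.* Take $n$ with $B\subseteq B_n$. Given $\xi_{B^c}$, the law of $\xi_B$ has a $\Pi_B$-density proportional to $f_n(\cdot,\xi_{B^c})$. This function has order $k$, and its local characteristics are those of $P$. Apply Proposition 4.1 to this conditional law and integrate over $A$. ∎

## 5 Infinite volume (and proofs of Theorems 1.4 and 1.5)

### 5.1 A general statement

Write $\mathsf K_m=K_{B_m^c}$ for the kernel that resamples everything outside $B_m$.

**Proposition 5.1.** *Let $P$ be a Gibbs measure of order $k$. For all $m\ge0$, $A\in\mathscr F_{B_m}$ and $p\in[1,2]$,*
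$$\Delta_p(P^A,P^A\mathsf K_m)\asymp\mathbb E\big[\mathbf 1_A(1\wedge G_{B_m^c}^p)\big].$$

*Proof.* Let $n>m$ and $B=B_n\setminus B_m$. The measures $P^AK_B$ and $P^A\mathsf K_m$ agree on $\mathscr F_{B_n}$. By (D1) and Corollary 4.2, the value of $\Delta_p$ for the restrictions of $P^A$ and $P^A\mathsf K_m$ to $\mathscr F_{B_n}$ is at most a constant times $\mathbb E[\mathbf 1_A(1\wedge G_{B_m^c}^p)]$. Letting $n\to\infty$ and using (D2) proves the upper bound.

The measure $P^A\mathsf K_m$ is invariant under $K_B$. Hence Corollary 4.2 and (2.3) give
$$\mathbb E[\mathbf 1_A(1\wedge G_B^p)]\lesssim\Delta_p(P^A,P^AK_B)\le2^p\Delta_p(P^A,P^A\mathsf K_m).$$
As $n\to\infty$, $G_B$ increases to $G_{B_m^c}$, and the lower bound follows. ∎

**Lemma 5.2.** *For every event $A$, one has $P^A\ll\Pi$ if and only if $\Delta_1(P^A,P^A\mathsf K_m)\to0$ as $m\to\infty$.*

*Proof.* Since $P_{B_m}\ll\Pi_{B_m}$, we have $P^A\mathsf K_m\ll\Pi$. Absolute continuity is preserved under limits in total variation, which gives one implication. Conversely, if $P^A=g\Pi$, then $P^A\mathsf K_m=\mathbb E_\Pi[g\,|\,\mathscr F_{B_m}]\,\Pi$, and these densities converge to $g$ in $L^1(\Pi)$. ∎

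### 5.2 End of the proof of Theorem 1.4

Part II is the case $m=0$ of Proposition 5.1, with $A$ the whole space.

For Part I, we first check that
$$1\wedge G_{B_m^c}^2\longrightarrow\mathbf 1_{\{\Theta=\infty\}}\quad\text{a.s.}\tag{5.1}$$
The left-hand side is unchanged if every term of the series defining $G^2$ is truncated at $1$. Each $B_m$ contributes finitely many terms. So the limit in (5.1) is $0$ when the truncated series converges, and $1$ when it diverges.

Given $\xi$, the part of this series that involves $\eta$ is a Poisson sum in (P), and a sum of independent terms in (S). Its terms lie in $[0,1]$, so it converges a.s. if its conditional mean is finite, and diverges a.s. otherwise. Since $\Theta$ is the conditional mean of the whole truncated series, (5.1) follows.

Now let $A$ be any event, and choose $A_m\in\mathscr F_{B_m}$ with $P(A\triangle A_m)\to0$. By (D1),
$$\big|\Delta_1(P^A,P^A\mathsf K_m)-\Delta_1(P^{A_m},P^{A_m}\mathsf K_m)\big|\le2P(A\triangle A_m)\to0 .$$
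By Lemma 5.2, (D3) and Proposition 5.1 with $p=2$, it follows that
$$P^A\ll\Pi\iff\mathbb E\big[\mathbf 1_{A_m}(1\wedge G_{B_m^c}^2)\big]\to0 .$$
By (5.1), the expectation on the right converges to $P(A\cap\{\Theta=\infty\})$. Thus $P^A\ll\Pi$ if and only if $\Theta<\infty$ $P$-a.s. on $A$. Apply this to $A=\{\Theta<\infty\}$, and then to an event $A$ for which $P^A$ is the absolutely continuous part of $P$. This proves Part I. ∎

### 5.3 Proof of Theorem 1.5

In this subsection, constants may depend on $k,D,\alpha,\tau$. Let $S_B$ be the part of the series $S$ indexed by $z\in B$.

We use the *detectability lemma* of Anshu, Arad and Vidick [1], in the following form. Let $E_1,\dots,E_r$ be orthogonal projections, each commuting with all but at most $D$ of the others, and let $\phi=E_1\cdots E_rg$. Then
$$\sum_i\|\phi-E_i\phi\|^2\le D^2\big(\|g\|^2-\|\phi\|^2\big).\tag{5.2}$$

Fix a finite set $B$ and an event $A\in\mathscr F_{B^c}$.

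*Step 1: independent sets.* Let $U\subseteq B$ contain no edge. Then $\gamma_U(\cdot|\xi)=\bigotimes_{z\in U}\gamma_z(\cdot|\xi)$ is a product measure. With respect to it, the conditional law of $\xi_U$ under $P$ has a density of order $k$. Its local characteristics are
$$r_z(a)=\frac{P(\xi_z=a\,|\,\xi_{\mathcal Z\setminus\{z\}})}{\gamma_z(a|\xi)} .$$
Applying Proposition 4.1 conditionally on $\xi_{U^c}$ gives
$$\Delta_2(P^A,P^A\gamma_U)\asymp\mathbb E\Big[\mathbf 1_A\Big(1\wedge\sum_{z\in U}Y_z\Big)\Big],\qquad Y_z=1\wedge\log^2\frac{r_z(\eta_z)}{r_z(\xi_z)},$$
where, given $\xi$, the variables $\eta_z\sim\gamma_z(\cdot|\xi)$ are independent.

For independent $Y_z\in[0,1]$, one has $\mathbb E[1\wedge\sum Y_z]\asymp1\wedge\sum\mathbb EY_z$. The upper bound is Jensen's inequality, and the lower bound follows from $1\wedge y\ge1-e^{-y}$.

By Condition M(a), every value of $\eta_z$ has probability at least $\alpha$, and $\min r_z\le1\le\max r_z\le1/\alpha$. Therefore
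$$\mathbb E[Y_z\,|\,\xi]\asymp1\wedge\log^2\frac{\max r_z}{\min r_z}\asymp\max_a|r_z(a)-1|^2\asymp S_{\{z\}} .$$
We conclude that
$$\Delta_2(P^A,P^A\gamma_U)\asymp\mathbb E[\mathbf 1_A(1\wedge S_U)].\tag{5.3}$$

*Step 2: finite sets.* Partition $B$ into sets $U_1,\dots,U_{D+1}$ containing no edge. We claim that
$$\Delta_2(P^A,P^A\gamma_B)\asymp\sum_c\Delta_2(P^A,P^A\gamma_{U_c}).\tag{5.4}$$
The bound $\gtrsim$ follows from (2.3), because $P^A\gamma_B$ is invariant under each $\gamma_{U_c}$.

For the converse, fix $\xi_{B^c}$ and work in $L^2(\gamma_B(\cdot|\xi))$. The operators $\gamma_z$ are orthogonal projections, they commute at non-adjacent sites, and $\gamma_{U_c}=\prod_{z\in U_c}\gamma_z$. If $g$ is centered, then so is $\phi=\gamma_{U_1}\cdots\gamma_{U_{D+1}}g$. By (5.2) and Condition M(c),
$$\|\phi\|\le\theta\|g\|,\qquad\theta=\big(1+(\tau D^2)^{-1}\big)^{-1/2}<1 .$$
Telescoping gives $\|g-\phi\|\le\sum_c\|g-\gamma_{U_c}g\|$. Hence, for every $g$, centered or not,
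$$\operatorname{Var}(g)\lesssim\sum_c\|g-\gamma_{U_c}g\|^2\le\sum_c\big\|g-\sqrt{\gamma_{U_c}(g^2)}\big\|^2 .$$
The last step holds because $\gamma_{U_c}g$ is the closest function to $g$ that does not depend on the spins in $U_c$.

Take for $g^2$ the density, with respect to $\gamma_B(\cdot|\xi)$, of the conditional law of $\xi_B$ under $P$. Then $\|g-1\|^2\le2\operatorname{Var}(g)$, and integrating over $A$ proves (5.4). Combining (5.3) and (5.4), we get
$$\Delta_2(P^A,P^A\gamma_B)\asymp\mathbb E[\mathbf 1_A(1\wedge S_B)].\tag{5.5}$$

*Step 3: infinite volume.* Redefine $\mathsf K_m(\xi,\cdot)=Q(\cdot\,|\,\xi_{B_m})$, noting that $Q$ gives positive mass to every cylinder. By compactness and Condition M(b), $\gamma_{B_n}(\cdot|\xi)\to Q$ on cylinders for every $\xi$. Conditioning on the spins in $B_m$ shows that $\gamma_{B_n\setminus B_m}(\cdot|\xi)\to\mathsf K_m(\xi,\cdot)$ on cylinders.

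Let $A\in\mathscr F_{B_m}$, and apply (5.5) with $B=B_n\setminus B_m$. For an upper bound, restrict the measures to the finite $\sigma$-field $\mathscr F_{B_l}$, let $n\to\infty$, and then let $l\to\infty$ using (D2). For a lower bound, use (2.3) and the invariance of $P^A\mathsf K_m$ under $\gamma_B$, and let $n\to\infty$. The result is
$$\Delta_2(P^A,P^A\mathsf K_m)\asymp\mathbb E\big[\mathbf 1_A(1\wedge S_{B_m^c})\big].\tag{5.6}$$
The case $m=0$ gives $\Delta_2(P,Q)\asymp\mathbb E[1\wedge S]$.

Lemma 5.2 holds with $Q$ in place of $\Pi$, by the same proof, and $1\wedge S_{B_m^c}\to\mathbf 1_{\{S=\infty\}}$. The final argument of Section 5.2 therefore applies, with (5.6) in place of Proposition 5.1. It identifies the absolutely continuous part of $P$ as $\mathbf 1_{\{S<\infty\}}P$. ∎
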